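# Topological phases of amorphous networks: the role of rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Chern number of an amorphous solid is usually found numerically or inferred from a symmetry indicator. We derive it analytically for topological Weaire–Thorpe models of any coordination. A criterion that involves only the ring sizes of the network guarantees a spectral gap, fixes its filling, and gives a Chern number ±1. For threefold coordination the model is exactly solvable at two energies on every planar network, and the result extends to Poisson–Voronoi networks, whose ring sizes are unbounded. We also show that the amorphous symmetry indicator is not exact: odd rings keep the trivial gap open beyond the transition that it predicts.

## 1. Introduction

A quantized Hall response does not require a crystal. Amorphous Chern insulators have been found in tight-binding simulations and built out of gyroscopes [1,2], and their Hall conductance is known to be quantized [3]. It is harder to prove that a given amorphous Hamiltonian has a topological gap, and to say which integer the gap carries.

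Weaire–Thorpe models are the natural place to ask this question, because their fixed coordination guarantees certain gaps on any network [4]. Marsal, Varjas and Grushin introduced topological versions of these models, together with a symmetry indicator for the Chern number modulo the coordination [5]. Grushin's review [6] reports that the indicator reproduces the numerical phase diagram, and notes that it has not been derived. Two recent works approach the model from the crystalline side. Syrota, Mesaros and Simon follow it numerically as defects are added to the honeycomb, and find that a transition at filling 1/6 moves [7]. Zhou and Bansil prove a rule for the Chern numbers of weakly gapped flat bands in the periodic model [8].

Here we show that the sizes of the rings provide enough information to prove topological gaps without a parent crystal. We obtain four results:

- A criterion, valid for any coordination, that gives a gap, its filling and its integer Chern number (Theorem 1).
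- An exact solution of the threefold model at two energies, which includes Poisson–Voronoi networks (Theorems 2 and 3).
- An explicit parameter window in which all threefold networks with a given bound on the ring size are Chern insulators at filling 2/3 (Theorem 4).
- A class of networks on which the indicator gives the wrong answer (Theorem 5).

Our method maps the Hamiltonian onto a scattering network. The idea of understanding such networks through limits in which waves circulate on closed loops comes from Delplace, Fruchart and Tauber [9], and Zhang, Delplace and Fleury showed that networks of circulators remain topological under strong amorphous disorder [10]. We use this idea to obtain exact statements about a static Hamiltonian.

The scope should be kept in mind. The electrons do not interact, and the hoppings do not depend on bond lengths. Our criterion is sufficient, and we do not claim that it finds every gap.

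## 2. A primer on Weaire–Thorpe models

### 2.1 Sites, bonds and rings

A *network* is an infinite, connected, locally finite graph drawn in the plane with straight, non-crossing bonds. Every site has $z\ge3$ bonds. The faces are bounded simple polygons, called *rings*, and $p_f$ is the number of sides of ring $f$. We place the origin inside a ring $f_0$.

A network is *uniform* if the ring sizes, the ring diameters and the number of sites in a unit disc are bounded. It is *tempered* if, at distance $r$ from the origin, these quantities are $O(r^\epsilon)$ for every $\epsilon>0$.

There is one orbital $|d\rangle$ for each directed bond $d$, located at its starting site. Let $S$ reverse the bond, $S|d\rangle=|\bar d\rangle$. Let $R$ move an orbital to the next one clockwise on the same site, and let $\Pi_m$ project onto $R=\omega^m$, where $\omega=e^{2\pi i/z}$ and $m=0,\dots,z-1$. The Hamiltonian is

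$$H=H_V+WS,\qquad H_V=\sum_m\varepsilon_m\Pi_m, \tag{1}$$

with arbitrary real levels $\varepsilon_m$. We take $W>0$, since the other sign follows from $H\to-H$. The threefold model of Refs. [5,6] has $z=3$, $V>0$ and

$$H_V=V(e^{i\phi}R+e^{-i\phi}R^\dagger),\qquad \varepsilon_m=2V\cos\phi_m,\qquad \phi_m=\phi+\frac{2\pi m}{3}. \tag{2}$$

The operator $F=RS$ advances each directed bond counterclockwise around the ring on its left. It is therefore a direct sum of cyclic shifts, one per ring. On a ring of size $p$ its eigenvalues are the $p$th roots of unity.

### 2.2 Chern number and filling without momentum

For two orthogonal projectors with compact difference, define

$$\operatorname{ind}(P,P')=\dim\ker(P-P'-1)-\dim\ker(P-P'+1).$$

We use three standard properties of this index [11]. It satisfies $\operatorname{ind}(P,P'')=\operatorname{ind}(P,P')+\operatorname{ind}(P',P'')$. It vanishes if $\|P-P'\|<1$. It is constant along norm-continuous paths of such pairs.

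Let $P$ project onto the energies below $E$, and let $U$ multiply an orbital at position $\mathbf r$ by $e^{i\arg\mathbf r}$. The Chern number is

$$C=\operatorname{ind}(P,UPU^\dagger). \tag{3}$$

This is the charge moved by Laughlin's flux insertion [12]. In a spectral gap it is the Hall conductance in units of $e^2/h$ [11,13]. Equation (3) fixes our sign convention.

To define the filling, restrict $H$ to the $n_L$ sites in a disc of radius $L$, and let $N_L(E)$ count the eigenvalues not exceeding $E$. The filling is $\nu=\lim N_L/(zn_L)$, when the limit exists.

Call a ring *interior* if all its sites lie in the disc. Let $\partial_L$ count the orbitals in the disc whose ring is not interior. On a tempered network $\partial_L=O(L^{1+\epsilon})$ and, for large $L$, $n_L\ge L^{2-\epsilon}$. Hence $\partial_L=o(n_L)$. Counting orbitals and using Euler's formula gives, for sums over interior rings,

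$$\sum_f p_f=zn_L+O(\partial_L),\qquad \sum_f1=\Big(\frac z2-1\Big)n_L+O(\partial_L). \tag{4}$$

### 2.3 The symmetry indicator

Consider the threefold model with $\sin3\phi\ne0$. Let $\varepsilon_a<\varepsilon_b$ be its two highest levels, and set $W_0=(\varepsilon_b-\varepsilon_a)/2$.

The indicator assigns the label $m$ to the band edges $\varepsilon_m\pm W$. It sums the labels of the filled edges and subtracts the same sum at $W=0$ [5,6]. At filling 2/3 the four lowest edges are filled, so the prediction is

$$C\equiv\begin{cases}0,&W<W_0,\\ b-a,&W>W_0,\end{cases}\pmod 3. \tag{5}$$

Ordering the three cosines in Eq. (2) shows that $b-a\equiv\operatorname{sgn}\sin3\phi$ modulo 3.

## 3. Topological phases from ring sizes

### 3.1 From the Hamiltonian to the rings

The rings do not appear in Eq. (1). To expose them, choose a sign $\sigma=\pm1$ and an angle $\tau\in(0,\pi)$, and define

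$$\beta_m=\arg(\varepsilon_m-E+We^{i\tau})\in(0,\pi),\qquad y_m=\frac{\pi+\tau-2\beta_m}{2\pi},\qquad x_m=y_m+\Big\{-\frac{\sigma m}{z}\Big\}. \tag{6}$$

Braces denote the fractional part. As $\varepsilon_m-E$ runs over the real line, $y_m$ increases strictly through the interval $|y_m-\tau/2\pi|<1/2$. Since $\tan\pi y_m=\cot(\beta_m-\tau/2)$, we also have

$$\tan\pi y_m=\cot\frac\tau2\;\frac{W+\varepsilon_m-E}{W-\varepsilon_m+E}. \tag{7}$$

Set $t=e^{i\sigma\tau}$ and $Z=H_V-E+Wt$. Both $Z$ and $1+tS$ are invertible because $t$ is not real. Using $S^2=1$,

$$(H-E)(1+tS)=Z+tZ^\dagger S=tZ^\dagger R^{-1}(F-D), \tag{8}$$

where

$$D=-\bar t\,RZ(Z^\dagger)^{-1}=\sum_m e^{-2\pi i\sigma x_m}\,\Pi_m. \tag{9}$$

The spectral problem is now a comparison between two unitaries with known spectra. The spectrum of $F$ depends only on the ring sizes, and that of $D$ does not depend on the network.

**Theorem 1 (ring criterion).** *Consider a uniform network. Let $J\subset(0,1)$ be an open interval, of length at most $1/z$, that contains no fraction $k/p$ with $p$ a ring size of the network. Suppose that, for some $\sigma$ and $\tau$, all the numbers $\{x_m\}$ lie in $J$. Then $E$ lies in a spectral gap, $C=\sigma$, and*

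$$N_L(E)=Kn_L-\sum_{f\ \mathrm{interior}}\lfloor p_fx\rfloor+o(n_L),\qquad K=z-\sum_m\lfloor x_m\rfloor, \tag{10}$$

*where $x$ is any point of $J$.*

In particular, if a fraction $q_p$ of the rings has size $p$, Eq. (4) gives

$$\nu=\frac Kz-\frac{z-2}{2z}\sum_pq_p\lfloor px\rfloor. \tag{11}$$

When the $\{x_m\}$ coincide we can allow unbounded rings, and we do not need a gap.

**Theorem 2.** *Consider a tempered network. Suppose that all $\{x_m\}$ equal one number $x$, and that there are $c,\kappa>0$ such that*

$$\operatorname{dist}(px,\mathbb Z)\ge c\,p^{-\kappa} \tag{12}$$

*for every ring size $p$ of the network. Then $E$ is not an eigenvalue, $P-UPU^\dagger$ is compact, $C=\sigma$, and Eq. (10) holds.*

The gap in Theorem 1 follows directly from Eq. (8). Let $x_c$ be the midpoint of $J$, let $\zeta_c=e^{-2\pi i\sigma x_c}$, and let $w=\max_m|\{x_m\}-x_c|<|J|/2$. Then

$$\|(F-\zeta_c)u\|\ge2\sin\frac{\pi|J|}{2}\,\|u\|,\qquad \|D-\zeta_c\|=2\sin\pi w.$$

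The singular values of $Z$ are at least $W\sin\tau$, and $\|1+tS\|\le2$. Therefore

$$\operatorname{dist}(E,\operatorname{spec}H)\ge W\sin\tau\Big(\sin\frac{\pi|J|}{2}-\sin\pi w\Big)>0. \tag{13}$$

The bound does not depend on how the rings are arranged.

The next two subsections prove the remaining claims. It suffices to treat $\sigma=1$. Indeed, complex conjugation exchanges $\varepsilon_m$ with $\varepsilon_{-m}$, preserves $N_L$ and reverses $C$. Combined with $\sigma\to-\sigma$, it preserves the list of the $x_m$.

### 3.2 The Chern number: threading flux through one ring

We first assume the hypotheses of Theorem 2, so that $D$ is the scalar $\zeta=e^{-2\pi ix}$. We will see that exactly one level crosses $E$ when a flux quantum is inserted. In a gap, the equality between such a spectral flow and the index is known [14]. Since we may have no gap, we give a direct proof with weighted estimates, in the spirit of Ref. [15].

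#### 3.2.1 A substitute for the gap

Let $\rho$ be multiplication by $(1+|\mathbf r|)^{-1/4}$. Call a bounded Hermitian operator $T$ *regular* if there is a constant $A$ such that $\|\rho\psi\|\le A\|T\psi\|$ for all $\psi$. A regular operator has no kernel. Write $\chi(T)$ for the projector onto the strictly negative spectrum of $T$.

**Lemma.** *Let $T_s=T_0+\rho Y_s\rho$ for $0\le s\le1$, with $Y_s$ compact, Hermitian and norm continuous. If every $T_s$ is regular, then $\chi(T_0)-\chi(T_1)$ is compact and $\operatorname{ind}(\chi(T_0),\chi(T_1))=0$.*

*Proof.* Let $T_s$ be regular with constant $A$, and suppose $\|Y_{s'}-Y_s\|\le1/(2A)$. Since $\rho\le1$, the operator $T_{s'}$ is regular with constant $2A$. For either operator and real $\eta\ne0$, the identity $\|(T+i\eta)\psi\|^2=\|T\psi\|^2+\eta^2\|\psi\|^2$ gives

$$\|\rho(T+i\eta)^{-1}\|\le\min(2A,1/|\eta|).$$

By the spectral theorem, $\operatorname{sgn}T=\pi^{-1}\int(T+i\eta)^{-1}d\eta$, as a strong principal value. Hence

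$$\chi(T_{s'})-\chi(T_s)=\frac1{2\pi}\int_{-\infty}^{\infty}(T_{s'}+i\eta)^{-1}\rho\,(Y_{s'}-Y_s)\,\rho\,(T_s+i\eta)^{-1}\,d\eta.$$

The integrand is compact and the integral converges in norm. The result is compact, with norm at most $4A\|Y_{s'}-Y_s\|/\pi<1$, so the index of this pair vanishes. Finitely many such steps cover $[0,1]$. ∎

#### 3.2.2 Only one ring responds

Let $\theta_d\in(-\pi,\pi)$ be the angle swept by the directed bond $d$ as seen from the origin, and let $\Theta|d\rangle=\theta_d|d\rangle$. Define

$$S_\alpha=Se^{i\alpha\Theta},\qquad T_\alpha=H_V+WS_\alpha-E,\qquad 0\le\alpha\le1.$$

Because $\Theta$ anticommutes with $S$, the operator $S_\alpha$ is Hermitian and squares to one. Equation (8) therefore holds with $S_\alpha$ and $F_\alpha=RS_\alpha$. The endpoints satisfy $T_1=UT_0U^\dagger$.

This path has the form required by the Lemma. The operator $\rho^{-1}(T_\alpha-T_0)\rho^{-1}$ is a direct sum of $2\times2$ blocks, one per bond. At distance $r$ we have $\theta_d=O(r^{\epsilon-1})$, so the blocks and their $\alpha$ derivatives are $O(r^{\epsilon-1/2})$.

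The angles $\theta_d$ sum to zero around every ring $f\ne f_0$. On such a ring the eigenvalues of $F_\alpha$ do not depend on $\alpha$, and by Eq. (12) their distance from $\zeta$ is at least $4c\,p_f^{-\kappa-1}$. Because the network is tempered, this distance exceeds a fixed positive multiple of $\rho$ everywhere on the ring.

Around $f_0$, whose size we call $p_0$, the angles sum to $2\pi$. The eigenvalues there are $e^{2\pi i(k+\alpha)/p_0}$. Exactly one of them meets $\zeta$, and it does so at

$$\alpha_*=\{-p_0x\}\in(0,1).$$

Write $\lesssim$ for an inequality up to a constant. For each $\alpha\ne\alpha_*$ we have shown that $\|\rho u\|\lesssim\|(F_\alpha-\zeta)u\|$. The values of $\rho$ at the two ends of a bond have bounded ratio. For $\psi=(1+tS_\alpha)u$, Eq. (8) then gives

$$\|\rho\psi\|\lesssim\|\rho u\|\lesssim\|T_\alpha\psi\|. \tag{14}$$

Thus $T_\alpha$ is regular for $\alpha\ne\alpha_*$. In particular, $E$ is not an eigenvalue of $H$.

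#### 3.2.3 The crossing

Write $T_*=T_{\alpha_*}$. Its kernel is spanned by the finitely supported state $\psi_*=(1+tS_{\alpha_*})u_*$, where $u_*$ is the normalized eigenvector of $F_{\alpha_*}$ on $f_0$. Equation (14) still holds at $\alpha_*$ when $u\perp u_*$.

To find the direction of the crossing, use $\partial_\alpha S_\alpha=iS_\alpha\Theta$ and

$$(1+\bar tS_\alpha)\,iS_\alpha\Theta\,(1+tS_\alpha)=i(\bar t-t)\Theta=2\sin\tau\;\Theta.$$

The vector $u_*$ has constant modulus on the ring, so at $\alpha_*$

$$\langle\psi_*|\partial_\alpha T_\alpha|\psi_*\rangle=\frac{4\pi W\sin\tau}{p_0}>0. \tag{15}$$

Let $Q$ project onto $\psi_*$. We claim that $T=T_{\alpha_*+\delta}+sQ$ is regular whenever $\delta s\ge0$ and $\mu=|\delta|+|s|$ is small and nonzero.

The perturbation $B=T-T_*$ has the form $\rho Y\rho$, with $Y$ compact and $\|Y\|\lesssim\mu$. By Eq. (15) and $\delta s\ge0$, it satisfies $|\langle\psi_*|B|\psi_*\rangle|\gtrsim\mu$. Decompose any state as $\psi=\gamma\psi_*+\psi'$, with $\psi'=(1+tS_{\alpha_*})u'$ and $u'\perp u_*$. Then, with constants independent of $\mu$,

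$$\|\rho\psi'\|\lesssim\|T\psi\|+\mu|\gamma|+\mu\|\rho\psi'\|,\qquad \mu|\gamma|\lesssim\|T\psi\|+\mu\|\rho\psi'\|.$$

The first inequality is Eq. (14) applied to $T_*\psi'=T\psi-B\psi$. The second follows from $\langle\psi_*|T|\psi\rangle=\langle\psi_*|B|\psi\rangle$. For small $\mu$ they imply $\|\rho\psi'\|+\mu|\gamma|\lesssim\|T\psi\|$, which proves the claim.

We can now join $T_0$ to $T_*-\mu Q$ through regular operators. We first increase $\alpha$ to $\alpha_*-\mu$, and then move in a straight line from $(\delta,s)=(-\mu,0)$ to $(0,-\mu)$. In the same way we join $T_1$ to $T_*+\mu Q$. By the Lemma, $P-UPU^\dagger$ is compact and

$$C=\operatorname{ind}\big(\chi(T_*-\mu Q),\chi(T_*+\mu Q)\big)=\operatorname{ind}\big(\chi(T_*)+Q,\chi(T_*)\big)=1.$$

This is the Chern number in Theorem 2.

For Theorem 1 we deform the levels at fixed $E$ and $\tau$. By varying $\varepsilon_m$ we can move $\{x_m\}$ continuously over the whole circle except for the point $\{1/2+\tau/2\pi-m/z\}$. These $z$ excluded points are spaced by $1/z$, so at most one lies in $J$. Call its label $m_0$, or choose any $m_0$ if there is none.

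Move every other $\{x_m\}$ within $J$ until it equals $\{x_{m_0}\}$. The gap stays open by Eq. (13), so $P$ varies continuously in norm. The difference $P-UPU^\dagger$ stays compact, because $H-UHU^\dagger$ is compact and $P$ is a continuous function of $H$. Hence $C$ does not change. At the endpoint Eq. (12) holds, since there are finitely many ring sizes, and so $C=1$. ∎

### 3.3 The filling: counting states ring by ring

We count levels by following eigenphases, as is customary for quantum graphs [16]. In the disc, let $S_L$ act as $S$ on the intact bonds and as the identity on the dangling orbitals. Using $H_V+WS_L$ in place of the restriction of $H$ changes $N_L$ by at most $\partial_L$.

Equation (8) holds with $S_L$ and $F_L=RS_L$. The cycles of the permutation $F_L$ are the interior rings, together with other cycles of total length $\partial_L$.

For a unitary matrix $M$, let $\Sigma(M)$ be the sum of its eigenphases in units of $2\pi$, each taken in $[0,1)$. For $X=\sum_m\xi_m\Pi_m$ define

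$$\mathcal N(X)=-\operatorname{Tr}X-\Sigma\big(F_L^{-1}e^{-2\pi iX}\big).$$

Consider an analytic path on which every $\xi_m$ has negative derivative. By first-order perturbation theory, every eigenphase increases strictly. Their total increase equals the decrease of $\operatorname{Tr}X$. Hence $\mathcal N$ is constant, except that it jumps up by $\dim\ker(F_L-e^{-2\pi iX})$ wherever this kernel is nonzero.

Raising the energy is such a path, with $X(E)=\sum_mx_m\Pi_m$. By Eq. (8),

$$N_L(E)=\mathcal N(X(E))-\mathcal N(X(-\infty))+O(\partial_L). \tag{16}$$

At $E=-\infty$ we have $y_m=1/2+\tau/2\pi$, so

$$\operatorname{Tr}X=zn_L\Big(\frac12+\frac{\tau}{2\pi}\Big)+\frac{z-1}{2}\,n_L.$$

The unitary there is $-\bar tS_L$. Its eigenphases are $1/2-\tau/2\pi$ and $1-\tau/2\pi$, each with multiplicity $zn_L/2+O(\partial_L)$. Thus

$$\mathcal N(X(-\infty))=-\Big(\frac{7z}4-\frac12\Big)n_L+O(\partial_L). \tag{17}$$

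For a scalar $X=x\in(0,1)$, Hermite's identity $\sum_{k=0}^{p-1}\lfloor k/p-x\rfloor=\lfloor-px\rfloor$ shows that a cycle of length $p$ contributes

$$-px-\sum_{k=0}^{p-1}\Big\{\frac kp-x\Big\}=\lfloor-px\rfloor-\frac{p-1}2.$$

This is always $O(p)$, and it equals $-\lfloor px\rfloor-(p+1)/2$ when $px$ is not an integer. For $x$ as in either theorem, Eq. (4) gives

$$\mathcal N(x)=-\sum_f\lfloor p_fx\rfloor-\Big(\frac{3z}4-\frac12\Big)n_L+O(\partial_L). \tag{18}$$

Finally, removing the integer parts of the $x_m$ changes only the trace:

$$\mathcal N(X(E))=-n_L\sum_m\lfloor x_m\rfloor+\mathcal N\Big(\sum_m\{x_m\}\Pi_m\Big).$$

In Theorem 2 the last term is $\mathcal N(x)$. In Theorem 1, choose $x_\pm\in J$ with $x_-<\{x_m\}<x_+$ for all $m$. By monotonicity the last term lies between $\mathcal N(x_+)$ and $\mathcal N(x_-)$. These agree up to $O(\partial_L)$, because each $\lfloor p_fx\rfloor$ is constant on $J$.

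Equations (16)–(18) now give Eq. (10). This completes the proofs of Theorems 1 and 2. ∎

### 3.4 The threefold model

#### 3.4.1 Two exactly solvable energies

Can the three numbers $\{x_m\}$ coincide in the model (2)? They do, at two energies, throughout an open region of the phase diagram.

**Theorem 3.** *Let $W>V|\sin3\phi|>0$ and $\sigma=\operatorname{sgn}\sin3\phi$. Let $E$ be either of the energies*

$$E_\pm=-V\cos3\phi\pm\sqrt{W^2-V^2\sin^23\phi}. \tag{19}$$

*Define $\tau\in(0,\pi)$ and $x$ by*

$$We^{i\sigma\tau}=E+Ve^{3i\phi},\qquad x=\Big\{\frac{\pi+\tau-2\sigma\phi}{2\pi}\Big\}. \tag{20}$$

*(i) On any threefold network, the eigenspace at $E$ is spanned by finitely supported states, one for each ring with $p_fx\in\mathbb Z$.*

*(ii) On a uniform network with no such ring, $E$ lies in a gap with $C=\operatorname{sgn}\sin3\phi$.*

*(iii) On a Poisson–Voronoi network, almost surely, $C=\operatorname{sgn}\sin3\phi$ whenever $x$ satisfies Eq. (12) for all $p\ge1$. For each $\phi$, this covers almost every $W>V|\sin3\phi|$.*

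*In cases (ii) and (iii) the number of occupied states is given by Eq. (10).*

*Proof.* Since $e^{3i\phi}=e^{3i\phi_m}$, the eigenvalues of $Z$ are

$$2V\cos\phi_m+Ve^{3i\phi_m}=Ve^{i\phi_m}(1+2\cos2\phi_m).$$

By Eq. (9), those of $D$ are $-\bar t\,\omega^me^{2i\phi_m}=-\bar te^{2i\phi}=e^{-2\pi i\sigma x}$, independently of $m$. Equation (8) gives

$$\ker(H-E)=(1+tS)\ker(F-e^{-2\pi i\sigma x}),$$

which is (i). Theorem 1, with a small interval $J$ around $x$, gives (ii).

For (iii), recall that the Voronoi network of a Poisson process is almost surely threefold coordinated, with bounded convex rings. We check that it is tempered, taking unit density.

Cover $[-3j,3j]^2$ with squares of side $\ln j$. The probability that some square is empty, or holds more than $\ln^3j$ points, is $O(j^2e^{-\ln^2j})$. This is summable over the integers $j$. By the Borel–Cantelli lemma, almost surely neither event occurs for large $j$.

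Every cell that meets the disc of radius $j$ then has diameter $O(\ln j)$ and $O(\ln^3j)$ neighbours. A unit disc in that region contains $O(\ln^6j)$ sites. The network is thus tempered, and Theorem 2 applies.

Almost every real $x$ satisfies Eq. (12) with $\kappa=2$ and some $c>0$, again by the Borel–Cantelli lemma. On each branch of Eq. (19), $\tau$ is a smooth function of $W$ with nonzero derivative. The exceptional values of $W$ therefore have measure zero. ∎

The states in (i) generalize the ring states of flat-band crystals [17], which also occur in the periodic version of this model [8].

As an example, take $\phi=\pi/2$ and $E=\sqrt{W^2-V^2}$. Then $x\in(0,1/4)$ solves $\sin2\pi x=V/W$. Equation (6) gives $(x_0,x_1,x_2)=(x,x,x+1)$, so $K=2$. A network of pentagons, hexagons and heptagons has the following gaps, all with $C=-1$.

| Range of $x$ | Filling |
|---|---|
| $(0,1/7)$ | $2/3$ |
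| $(1/7,1/6)$ | $2/3-q_7/6$ |
| $(1/6,1/5)$ | $1/2+q_5/6$ |
| $(1/5,1/4)$ | $1/2$ |

The two middle fillings do not occur as gaps on the honeycomb. They measure the fractions of heptagons and pentagons.

#### 3.4.2 A Chern insulator at filling 2/3

Away from the solvable energies, $\tau$ is a free parameter that we can optimize.

**Theorem 4.** *Let $\pi/3<\phi<2\pi/3$ and $p_*\ge6$, and suppose that*

$$0<\frac VW(1-4\cos^2\phi)-2\cos\phi<\frac43\,\sin\phi\,\sin\frac{2\pi}{p_*}. \tag{21}$$

*Then all uniform threefold networks with ring sizes at most $p_*$ share a gap just below the energy $2V\cos\phi+W$. It has filling exactly $2/3$ and $C=-1$.*

*Proof.* Here $\varepsilon_1<\varepsilon_0<\varepsilon_2$, with spacings

$$\Delta_1=\varepsilon_0-\varepsilon_1=V(\sqrt3\sin\phi+3\cos\phi),\qquad \Delta_2=\varepsilon_2-\varepsilon_0=V(\sqrt3\sin\phi-3\cos\phi).$$

Multiplying Eq. (21) by $\sqrt3/(2\sin\phi)$ turns it into

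$$0<h<\frac{\sin(2\pi/p_*)}{\sin(2\pi/3)},\qquad h=\frac{W(\Delta_2-\Delta_1)+\Delta_1\Delta_2}{W(\Delta_1+\Delta_2)}.$$

In particular $h<1$, which means $2W>\Delta_2$. The numbers $A_1=\Delta_1/(2W+\Delta_1)$ and $A_2=\Delta_2/(2W-\Delta_2)$ are then positive, and $h=(A_2-A_1)/(A_2+A_1)$. The condition becomes

$$1<\frac{A_2}{A_1}<\frac{\tan(\pi/3+\pi/p_*)}{\tan(\pi/3-\pi/p_*)},$$

where the right side is infinite for $p_*=6$. We can therefore choose $\lambda=\cot(\tau/2)>0$ such that

$$\tan\Big(\frac\pi3-\frac\pi{p_*}\Big)<\lambda A_1<\sqrt3<\lambda A_2<\tan\Big(\frac\pi3+\frac\pi{p_*}\Big).$$

Take $\sigma=-1$ and $J=(0,1/p_*)$. At $E=\varepsilon_0+W$, Eq. (7) gives $y_0=0$, $\tan\pi y_1=-\lambda A_1$ and $\tan\pi y_2=\lambda A_2$. The ordering of the levels gives $-1<y_1<0<y_2<1$. It follows that

$$x_1=y_1+\tfrac13\in J,\qquad x_2=y_2+\tfrac23\in1+J.$$

Lowering $E$ slightly preserves these two conditions and moves $x_0=y_0$ into $J$. Theorem 1 applies, with $K=2$ and $\lfloor p_fx\rfloor=0$ for every ring. ∎

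For $\pi/3<\phi\le\pi/2$ the window is nonempty for every $p_*$. For $p_*=6$ its lower end in $W$ is exactly $W_0$.

Reference [5] illustrates its Chern phase numerically at $\phi=1.3$ and $W/V=0.66$. There the middle expression in Eq. (21) is about $0.546$, and the right side is about $0.557$ for $p_*=14$. That point is thus a Chern insulator at filling 2/3 on every uniform network whose rings have at most fourteen sides.

### 3.5 The symmetry indicator revisited

The ring criterion explains the nonzero value in Eq. (5). Under the hypotheses of Theorem 1, the numbers $y_m$ lie in the disjoint arcs $J+\sigma m/z$ modulo one. They also increase with $\varepsilon_m$ inside an interval of length one. The labels of two consecutive levels $\varepsilon_a<\varepsilon_b$ must then differ by $\sigma$, so

$$C\equiv b-a\pmod z$$

in every gap given by Theorem 1.

The position of the transition in Eq. (5), however, is not correct in general. The band edge $\varepsilon_b-W$ requires a state that is antibonding on every bond. That odd rings obstruct such states is an old observation in the theory of amorphous semiconductors, and it also appears in Ref. [8]. Here it makes the indicator fail.

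**Theorem 5.** *Consider the threefold model with $\sin3\phi\ne0$ on a uniform network. Suppose that every site is within a bounded number of bonds of an odd ring. Then there is $g<1$ such that, for*

$$0<W<\frac{2W_0}{1+g}, \tag{22}$$

*the interval $(\varepsilon_a+W,\ \varepsilon_b-gW)$ is a gap with filling $2/3$ and $C=0$. Hence Eq. (5) fails for $W_0<W<2W_0/(1+g)$. If every site lies on exactly one triangular ring, one can take $g=2/3$.*

*Proof.* We first find $g\in[0,1)$ such that

$$\langle\psi|S|\psi\rangle\ge-g\|\psi\|^2\qquad\text{whenever }\psi=\Pi_b\psi. \tag{23}$$

Put $v=(1+S)\psi$, so that $(F+\omega^b)\psi=Rv$. For odd $p$, the number $-\omega^b$ is not a $p$th root of unity. Since there are finitely many ring sizes, the norm of $\psi$ on an odd ring is at most a fixed constant times the norm of $Rv$ on that ring.

The modulus $|\psi|$ is the same on the three orbitals of a site, and it changes by at most $|v(d)|$ across a bond $d$. Following a path to a nearby odd ring, we bound $|\psi|$ at any site by a constant times the sum of $|v|$ over a neighbourhood of fixed graph radius. Squaring and summing over sites gives $\|\psi\|\lesssim\|v\|$. Since $\|v\|^2=2\|\psi\|^2+2\langle\psi|S|\psi\rangle$, Eq. (23) follows.

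In the case with triangles, let $\psi_f$ be the restriction of $\psi$ to the three directed bonds of a triangle $f$. Using $\psi(\bar d)=\omega^b\psi(Fd)$, the bonds of $f$ contribute to $-\langle\psi|S|\psi\rangle$ the amount

$$2\operatorname{Re}\langle\psi_f|(-\omega^bF^{-1})|\psi_f\rangle\le\|\psi_f\|^2.$$

The inequality holds because $-\omega^bF^{-1}$ has eigenvalues $-1$ and $e^{\pm i\pi/3}$ on a triangle. All the triangles together contribute at most $\|\psi\|^2/3$. Each site has one remaining bond, and these bonds contribute at most another $\|\psi\|^2/3$. This gives $g=2/3$.

By Eq. (23), the expectation value of $H$ is at least $\varepsilon_b-gW$ on the range of $\Pi_b$. On the orthogonal complement it is at most $\varepsilon_a+W$. For $E$ strictly between these values and any $\psi$,

$$\operatorname{Re}\langle\psi|(2\Pi_b-1)(H-E)|\psi\rangle\ge\min(\varepsilon_b-gW-E,\ E-\varepsilon_a-W)\,\|\psi\|^2.$$

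So $E$ lies in a gap. The same bounds hold in a disc, where the min–max principle gives $N_L(E)=2n_L$.

The energy $E$ stays in the gap as $W$ decreases to zero. At $W=0$ the projector commutes with $U$, and therefore $C=0$. ∎

Replacing every site of a uniform threefold network by a small triangle gives examples of the second kind. They remain trivial insulators up to at least $W=6W_0/5$, twenty percent beyond the predicted transition. When odd rings are sparse the guaranteed shift is small, which is compatible with the numerical agreement reported in Ref. [5].

## 4. Conclusions and outlook

Fixed coordination guarantees the trivial gaps of a Weaire–Thorpe solid. The list of ring sizes is enough additional information to guarantee topological gaps and to determine their Chern numbers as integers. The ring statistics then fix the fillings. In these gaps the Chern number agrees with the nonzero value of the symmetry indicator, although the indicator misplaces the transition when odd rings occur throughout the network.

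Several questions remain. For a given network, Theorems 4 and 5 bracket the transition at filling 2/3 but do not locate it. Theorem 5 does not cover infinite Poisson–Voronoi networks, which are not uniform. For those we have computed the index at the energies (19), and we have not proved a mobility gap around them. It would also be interesting to find a three-dimensional counterpart of Eq. (8), where rings no longer bound the faces of a planar graph.
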